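\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm,headsep=1cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\cf{\mathrm{cf}}
\newcommand\Qt{\widetilde Q}
\newcommand\M{\mathfrak M}
\renewcommand\P{\mathfrak P}
\newcommand\Z{\mathfrak Z}
\newcommand\cT{\mathcal T}
\newcommand\cO{\mathcal O}
\newcommand\fg{\mathfrak g}
\newcommand\fb{\mathfrak b}
\newcommand\fn{\mathfrak n}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Sym{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{lem*}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{rmk}{Remark}

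\title[Higher spin stable classes for any number of sites]{Higher spin $\mathfrak{sl}_2$ stable classes for any number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bykov and Zinn-Justin obtained the spin-$\frac\ell2$ $R$-matrix from stable classes in the equivariant homology of certain singular varieties $\M_1(k,n,\ell)$. They conjectured that the attracting set is Lagrangian and that the stable classes exist and are unique, and they proved this for $n=2$. We decide both conjectures for all $(k,n,\ell)$. With $\kappa=\min(k,n\ell-k)$, each holds if and only if $\ell\le2$, or $\kappa\le\ell+1$, or $\ell=3$ and $\kappa\le6$. We also construct, for all $(k,n,\ell)$, differently normalized stable classes on which the symmetric group acts by the local spin-$\frac\ell2$ $R$-matrices.
\end{abstract}

\maketitle

\section{Introduction}
Maulik and Okounkov \cite{MO} construct $R$-matrices as transition matrices between stable bases in the equivariant cohomology of Nakajima quiver varieties. For $\mathfrak{sl}_2$ these varieties are cotangent bundles of Grassmannians, and they describe chains of spin $\frac12$. Starting from a superpotential of Nekrasov and Shatashvili \cite{NS}, Bykov and Zinn-Justin \cite{BZJ} attached to a chain of $n$ spins $\frac\ell2$ with $k$ excitations a critical locus $\M(k,n,\ell)$ and a generically symplectic subvariety $\M_1(k,n,\ell)$. These are singular in general, so the results of \cite{MO} do not apply. They conjectured that the attracting set is nevertheless Lagrangian, and that it carries unique stable classes. Their main result proves both conjectures for $n=2$ and derives the $R$-matrix from them.

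Later work replaced the homology of these varieties by critical cohomology. Yang and Zinn-Justin \cite{YZJ} constructed the Yangian action on it and obtained $R$-matrices from weight functions. Cao, Okounkov, Zhou and Zhou \cite{COZZ1,COZZ2} constructed critical stable envelopes for symmetric quivers with potential, with the higher spin chains among their examples. The two conjectures of \cite{BZJ} concern cycles on the critical locus itself, and to our knowledge they have remained open for $n\ge3$, $\ell\ge2$.

We settle them for all values of the parameters. Put $\kappa=\min(k,n\ell-k)$. Theorem~\ref{thm:main} states that each conjecture is true if and only if
\begin{equation}\label{eq:star}\tag{$*$}
\ell\le2,\qquad\text{or}\qquad\kappa\le\ell+1,\qquad\text{or}\qquad\ell=3\ \text{ and }\ \kappa\le6 .
\end{equation}
Thus they hold for every chain of spin $1$, and they fail already for three sites of spin $2$. Their failure does not prevent a geometric construction of the spin chain. Theorem~\ref{thm:R} provides, for all $(k,n,\ell)$, classes of the expected dimension on the attracting set which satisfy the support and vanishing axioms of \cite{BZJ}. Each simple transposition acts on them by the two-site $R$-matrix. This gives the geometric derivation of locality and of the Yang--Baxter equation that was left open in \cite[Sect.~4.2]{BZJ}. We also answer the question of \cite[Sect.~3.2]{BZJ}: $\M_1$ has a symplectic resolution only when it is already smooth.

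Several of our tools come from elsewhere. The flag correspondences and symmetrization formulae are those of cohomological Hall algebras \cite{Botta,YZJ}, and the weight functions go back to Tarasov and Varchenko \cite{TV}. The vanishing argument behind Theorem~\ref{thm:R} is the principle of cosection localization of Kiem and Li \cite{KL}. Our treatment of $\ell=2$ is close in spirit to the study of the Brauer loop scheme \cite{KZJ}. One of our two families of counterexamples resembles the families of double cosets in $GL_3(\CC[t]/t^\ell)$ found in \cite{OPV}.

Section~\ref{sec:setting} recalls the varieties and the conjectures. In section~\ref{sec:local} we describe the attracting sets through a variety of pairs of triangular matrices which does not depend on $n$, and obtain a criterion for the conjectures (Prop.~\ref{prop:crit}). It is verified in section~\ref{sec:pos}, apart from two cases with $\ell=3$ which are treated in the appendices. Section~\ref{sec:neg} contains the counterexamples, and section~\ref{sec:R} the calculation of the $R$-matrices.

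\section{The setting}\label{sec:setting}
\subsection{The varieties}
Fix $n,\ell\ge1$ and $0\le k\le n\ell$. Let $V=\CC^k$ and $W=\CC^n$, with coordinate flags $(F_a)$ and $(W_i)$. Let $\fg=\End V$, let $\fb\supset\fn$ be the upper and strictly upper triangular matrices, and let $B$ be the group of units of $\fb$. We identify a pair $(\Phi,Y)\in\fg\times\fg$ with the matrix $A=\Phi+\eta Y\in\fg[\eta]$, where $\eta^2=0$.

A triple $(Q,\Qt,\Phi)\in\Hom(W,V)\oplus\Hom(V,W)\oplus\fg$ is \emph{stable} if $\Ker\Qt$ contains no nonzero $\Phi$-invariant subspace. The quotient $X$ of the stable triples by $GL(V)$ is smooth of dimension $2kn$. Put $u_j=\Qt\Phi^jQ$. The critical locus of $\mathcal F=\tr u_\ell$ on $X$ is
\[
\M=\{(\Phi+\eta\,Q\Qt)^\ell=0\}.
\]
Write $k=m\ell+r$ with $0\le r<\ell$, and let $\cO=\cO_k$ be the nilpotent orbit of Jordan type $\lambda=(\ell^m,r)$. With $\lambda'$ the conjugate partition, set
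\[
c=\sum_s\lambda'_s(\lambda'_s-1),\qquad d=k(n-1)-c .
\]
Then $\overline\cO=\{\Phi^\ell=0\}$ has codimension $k+c$ in $\fg$. Let $T\cO\subset\fg[\eta]$ be the tangent bundle of $\cO$. The locus $\M_1^o\subset\M$ where $(\Phi,Q\Qt)\in T\cO$ is smooth and symplectic of dimension $2d$, and $\M_1$ is its closure \cite[Sects.~3.1, 3.2]{BZJ}.

\begin{lem}\label{lem:M1}
\begin{enumerate}[(a)]
\item A point of $X$ lies in $\M_1$ if and only if $(\Phi,Q\Qt)\in\overline{T\cO}$.
\item Suppose that $A^\ell=0$, that $\tr A^j=0$ for all $j\ge1$, and that the orbit of $\Phi$ has codimension at most $2$ in $\overline\cO$. Then $A\in\overline{T\cO}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For stable $(\Qt,\Phi)$, the linear map $(Q,\alpha)\mapsto Q\Qt+[\Phi,\alpha]$, $\alpha\in\fg$, is onto $\fg$. Indeed, a matrix orthogonal to its image for the trace form commutes with $\Phi$ and has image in $\Ker\Qt$, so it is zero. Hence $(Q,\Qt,\Phi,\alpha)\mapsto(\Phi,Q\Qt+[\Phi,\alpha])$ is smooth, and taking preimages under it commutes with taking closures.

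(b) The ideal of $\overline\cO$ is generated by the entries of $\Phi^\ell$ and the $\tr\Phi^j$ \cite[Thm.~1]{Weyman}, so $Y$ is a Zariski tangent vector to $\overline\cO$ at $\Phi$. By \cite{KP}, $\overline\cO$ is either smooth at $\Phi$ or smoothly equivalent there to a surface $xy=z^j$. The Zariski tangent vectors of such a surface form a subset of $\CC^6$ given by two equations, whose components have dimension at least $4$. Those at the origin are therefore limits of tangent vectors at smooth points.
\end{proof}

\subsection{Torus action, attracting sets}\label{sec:torus}
The torus $\hat T$ acts with weights $z_1,\ldots,z_n$ on $W$, and scales $\Phi$ and $Q$ with weights $\varphi$ and $\varepsilon$. The subtorus $T$ given by $\varepsilon=-\ell\varphi$ preserves $\mathcal F$, and $T_0$ is given by $\varepsilon=\varphi=0$. We use equivariant Borel--Moore homology, graded by complex dimension, and equivariant intersection theory \cite{Fulton,EG}.

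A composition $q=(q_1,\ldots,q_n)$ of $k$ is \emph{admissible} if $0\le q_i\le\ell$ for all $i$. These compositions index the $T$-fixed points of both $\M$ and $\M_1$ \cite[Prop.~1]{BZJ}. At $q$ one has $Q=0$, the matrix $\Phi$ has Jordan blocks of sizes $q_i$, and row $i$ of $\Qt$ is the first coordinate of block $i$. The Chern roots $\xi_1,\ldots,\xi_k$ of $V$ specialize at $q$ to the $z_i+j\varphi$ with $0\le j<q_i$. We write $H(q)$ for the resulting value of a symmetric polynomial $H(\xi)$.

The tangent space of $X$ is the space of triples minus $\fg$. The product of its weights at $q$ is therefore $N_qe_q$, where
\begin{align*}
N_q&=\prod_i\prod_{j=0}^{q_i-1}(j+1)\varphi\,(\varepsilon+j\varphi),\\
e_q&=\prod_{i\ne i'}\prod_{j=0}^{q_i-1}\bigl(z_{i'}-z_i+(q_{i'}-j)\varphi\bigr)\bigl(z_i-z_{i'}+j\varphi+\varepsilon\bigr).
\end{align*}
For admissible $q$ this is nonzero on $T$. Let $\cf_q(\gamma)$ be the coefficient of $[q]$ in a class $\gamma$ after localization. If the image of $\gamma$ in $X$ is represented by $H(\xi)$, then
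\begin{equation}\label{eq:cf}
\cf_q(\gamma)=\frac{H(q)}{N_qe_q}.
\end{equation}
The symbol $|_0$ means restriction to $T$ followed by $\varphi=0$. Note that $e_q|_0=\pm\Delta_q^2$, where $\Delta_q=\prod_{i<j}(z_i-z_j)^{q_i+q_j}$.

The attracting set $\Z=\bigsqcup_p\Z_p$, for a cocharacter of $T_0$ with $z_1>\cdots>z_n$, is the locus in $\M$ where all $u_j$ are strictly upper triangular \cite[Sect.~3.5]{BZJ}. Let $V_i$ be the largest $\Phi$-invariant subspace of $\Qt^{-1}(W_i)$. On $\Z$ we have $QW_i\subset V_{i-1}$. Moreover $\Phi$ has at most one Jordan block on $V_i/V_{i-1}$, since row $i$ of $\Qt$ kills no nonzero invariant subspace of this quotient. The limit under the cocharacter is the associated graded triple, so
\[
\Z_p=\{x\in\Z:\ \dim V_i/V_{i-1}=p_i\text{ for all }i\}.
\]
Since $\Z_p$ is contracted to $p$, for each of its components $C$ the function $\cf_p(\overline C)|_0$ is positive at the cocharacter \cite[Sect.~4.4]{Brion}. We call this fact \emph{positivity}.

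The order generated by the relations $q\in\overline{\Z_p}$ is the following: $q\le p$ if and only if $q_1+\cdots+q_i\ge p_1+\cdots+p_i$ for all $i$. One implication is the semicontinuity of $\dim V_i$. For the other, the inequalities are generated by moves of one unit to an earlier part, and such a move is covered by the case $n=2$ \cite[Sect.~4.5]{BZJ}. Thus $\Z_{\le p}=\bigsqcup_{q\le p}\Z_q$ is closed, and $\Z_p$ is open in it.

We shall use the \emph{duality} $\M(k,n,\ell)\cong\M(n\ell-k,n,\ell)$ of \cite[App.~A]{BZJ}, which preserves $\M_1$ and $\M_1^o$ and transposes the $u_j$. We compose it with the reversal of the basis of $W$. It then preserves $\Z$, sends $p$ to $(\ell-p_n,\ldots,\ell-p_1)$, and is equivariant under $z_i\mapsto-z_{n+1-i}$.

\subsection{The symplectic locus}\label{sec:open}
Let $\Lambda=\CC[t]/t^\ell$ and $L_k=\Lambda^m\oplus\Lambda/t^r$.

\begin{lem}\label{lem:open}
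Either $\Z\cap\M_1^o$ is isotropic, or it has dimension greater than $d$. The second case occurs if $L_k$ has infinitely many nonisomorphic $n$-step filtrations by submodules with cyclic, possibly zero, quotients.
\end{lem}
\begin{proof}
Fix $\Phi\in\cO$, so that $V\cong L_k$. Let $\P^o$ be the quotient of the set of stable $\Qt$ by the centralizer of $\Phi$. The condition $Q\Qt\in[\Phi,\fg]$ is the moment map equation for this centralizer, so $\M_1^o=T^*\P^o$. The group of invertible upper triangular $n\times n$ matrices $\sum_jb_jt^j$ over $\Lambda$ acts on $\P^o$ by $\Qt\mapsto\sum_jb_j\Qt\Phi^j$, with Hamiltonians $\sum_j\tr(b_ju_j)$. Hence $\Z\cap\M_1^o$ is the union of the conormal bundles of its orbits.

If there are finitely many orbits, this union is isotropic. Otherwise, for some $e$, the orbits of dimension $e$ fill a set of dimension greater than $e$, and the union has dimension greater than $d$. Finally, the isomorphism class of the filtration $(V_i)$ is constant on each orbit. Every filtration with cyclic quotients occurs: let row $i$ of $\Qt$ vanish on $V_{i-1}$ and be nonzero on the socle of $V_i/V_{i-1}$, if the latter is nonzero.
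\end{proof}

\subsection{The conjectures}
The following two statements are from \cite[Sects.~3.5, 3.6]{BZJ}.

\begin{conj}\label{conj:1}
$\Z$ is Lagrangian in $\M_1$.
\end{conj}

As in the proof given there for $n=2$, nonreduced structures are disregarded. The assertion is that $\Z\subset\M_1$, that $\Z$ has pure dimension $d$, and that $\Z\cap\M_1^o$ is isotropic. By Lem.~\ref{lem:open}, the third property follows from the second.

\begin{conj}\label{conj:2}
For each fixed point $p$ there is a unique class $S_p\in H^T_{\dim\Z}(\M_1)$ such that
\begin{enumerate}[(i)]
\item $S_p$ is pushed forward from $\Z_{\le p}$;
\item $\cf_p(S_p)=\cf_p(\overline{\Z_p})$;
\item $\cf_q(S_p)|_0=0$ for $q<p$.
\end{enumerate}
\end{conj}

Coefficients are integers. In (ii) we count each component of $\Z_p$ once, but the proof of the next theorem works for any positive integer multiplicities.

\begin{thm}\label{thm:main}
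If \eqref{eq:star} holds, then Conj.~\ref{conj:1} and Conj.~\ref{conj:2} are true for $(k,n,\ell)$. Otherwise $\dim(\Z\cap\M_1^o)>d$, and both are false.
\end{thm}

By duality it is enough to prove this for $k=\kappa$. The first assertion is proved in sections~\ref{sec:local} and~\ref{sec:pos} and the appendices, the second in section~\ref{sec:neg}.

\section{Reduction to triangular matrices}\label{sec:local}
\subsection{The local model}
Define
\[
\cT=\cT_k=\{A\in\fn[\eta]:\ A^\ell=0\},
\]
and write $x_a=\Phi_{a,a+1}$. Each irreducible component $C$ of $\cT$ is invariant under $B$, under the scalings of $\Phi$ and $Y$, and under $Y\mapsto Y+[\Phi,\alpha]$ for $\alpha\in\fb$. Let $\hat P_C$ be its multidegree, that is, its equivariant class in $\fn[\eta]$, when $\Phi_{ab}$ has weight $\xi_a-\xi_b+\varphi$ and $Y_{ab}$ has weight $\xi_a-\xi_b+\varepsilon$. Let $P_C\in\ZZ[\xi]$ be its value at $\varphi=\varepsilon=0$. This is a homogeneous polynomial of degree $\codim C$ in the differences $\xi_a-\xi_b$. It is nonzero because the weights lie in an open half-space.

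An admissible $p$ cuts $\{1,\ldots,k\}$ into consecutive blocks of sizes $p_1,\ldots,p_n$. Let $i(a)$ be the index of the block containing $a$, and put
\[
P|_p=P(z_{i(1)},\ldots,z_{i(k)}),\qquad U_p=\{A\in\fn[\eta]:\ x_a\ne0\text{ whenever }i(a)=i(a+1)\}.
\]
Let $E_p$ be the set of stable triples such that
\[
\Phi\in\fn,\qquad\Qt_{ja}=0\ \text{ for }j>i(a),\qquad Q_{aj}=0\ \text{ for }j\le i(a).
\]
The quotient $E_p/B$ is smooth of dimension $k(n-1)$. It is closed in the bundle of complete flags of $V$ over $X$, so the projection $\pi:E_p/B\to X$ is proper. We also have the $B$-equivariant map $f=(\Phi,Q\Qt):E_p\to\fn[\eta]$.

On $E_p$ the $u_j$ are strictly upper triangular and $F_{p_1+\cdots+p_i}\subset V_i$. Hence $\pi$ maps $f^{-1}(\cT)/B$ into $\Z_{\le p}$. Let $E_p^o$ be the open set where all these inclusions are equalities. It is given by $f\in U_p$ and by $\Qt_{i(a),a}\ne0$ for the first index $a$ of each block. A filtration with cyclic quotients has a unique complete $\Phi$-invariant refinement. So each point of $\Z_p$ has exactly one preimage under $\pi$, and these preimages form $(f^{-1}(\cT)\cap E_p^o)/B$.

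\begin{lem}\label{lem:comp}
Let $C$ be a component of $\cT$ meeting $U_p$. The scheme $f^{-1}(C)\cap E_p^o$ is reduced and irreducible, and its image $C_p\subset\Z_p$ has dimension $k(n-1)-\codim C$. The map $C\mapsto C_p$ is a bijection from such $C$ to the components of $\Z_p$.
\end{lem}
\begin{proof}
By the invariance of $C$, it suffices to show that
\[
E_p^o\times\fb\to U_p,\qquad(Q,\Qt,\Phi,\alpha)\mapsto(\Phi,Q\Qt+[\Phi,\alpha])
\]
is smooth and surjective with irreducible fibres. The matrix $\Qt$ ranges over a fixed open subset of a vector space. So we need only check that, for given $(\Qt,\Phi)$, the linear map $(Q,\alpha)\mapsto Q\Qt+[\Phi,\alpha]$ is onto $\fn$.

Let $\beta\in\fg$ be orthogonal to its image. This means that $[\Phi,\beta]\in\fn$ and $\Qt\beta F_a\subset W_{i(a)}$ for all $a$. Suppose that $\beta F_{a-1}\subset F_{a-1}$, and let $v\in\beta F_a$. Then $\Phi v\in F_{a-1}$, so $F_{a-1}+\CC v$ is $\Phi$-invariant, and it lies in $V_{i(a)}$. Since $V_{i(a)}/V_{i(a)-1}$ is cyclic, $v\in F_a$. By induction $\beta\in\fb=\fn^\perp$.
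\end{proof}

\subsection{Restriction to fixed points}
Regard $f$ as a section of the vector bundle $E_p\times_B\fn[\eta]$. For a component $C$ of $\cT$, refined pullback and proper pushforward define
\[
\Sigma_p(C)=\pi_*f^![E_p\times_BC]\in H^{\hat T}_{k(n-1)-\codim C}(\Z_{\le p}).
\]
By Lem.~\ref{lem:comp}, its restriction to $\Z_p$ is $[C_p]$ if $C$ meets $U_p$, and zero otherwise.

\begin{lem}\label{lem:res}
For admissible $q$,
\begin{equation}\label{eq:res}
\cf_q(\Sigma_p(C))|_0=\frac1{\Delta_q}\sum_\mu\pm P_C(z_{\mu(1)},\ldots,z_{\mu(k)}),
\end{equation}
where $\mu$ runs over the maps $\{1,\ldots,k\}\to\{1,\ldots,n\}$ with fibres of sizes $q_1,\ldots,q_n$ and with $\mu(a)\le i(a)$ for all $a$. The signs do not depend on $C$.
\end{lem}
\begin{proof}
Pushing forward from the flag bundle shows that $\Sigma_p(C)$ is represented in $X$ by the sum, over all permutations of the $\xi_a$, of
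\[
\varphi^k\,\hat P_C\,\prod_{a>b}\frac{\xi_a-\xi_b+\varphi}{\xi_a-\xi_b}\ \prod_a\Bigl(\prod_{j>i(a)}(z_j-\xi_a)\prod_{j\le i(a)}(\xi_a-z_j+\varepsilon)\Bigr).
\]
At $q$, each term is a substitution $\xi_a=z_{\mu(a)}+\nu(a)\varphi$. The factors $\xi_a-\xi_b+\varphi$ kill it unless $\nu$ increases along each fibre of $\mu$. The factors $z_j-\xi_a$ then kill it unless $\mu(a)\le i(a)$ for the first element of each fibre, and hence for all $a$.

In a surviving term, the fractions with $\mu(a)=\mu(b)$ have product $\prod_iq_i!$. Together with $\varphi^k$ and the factors having $j=\mu(a)$, they give exactly $N_q$. What remains specializes to $\pm\Delta_qP_C(z_{\mu(1)},\ldots,z_{\mu(k)})$. Now apply \eqref{eq:cf}.
\end{proof}

For $q=p$ the right-hand side is $\pm P_C|_p/\Delta_p$. By positivity,
\begin{equation}\label{eq:meet}
P_C|_p\ne0\quad\Longleftrightarrow\quad C\text{ meets }U_p .
\end{equation}

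\subsection{A criterion}
\begin{prop}\label{prop:crit}
Suppose that $k$ and $\ell$ satisfy the following conditions.
\begin{enumerate}[(A)]
\item $\cT$ has pure codimension $c$ and is contained in $\overline{T\cO}$.
\item The $\ZZ$-span of the $P_C$ is invariant under permutations of the $\xi_a$.
\item For every composition $p$ of $k$ with parts at most $\ell$, the polynomials $P_C|_p$ with $C$ meeting $U_p$ are linearly independent.
\end{enumerate}
Then Conj.~\ref{conj:1} and Conj.~\ref{conj:2} hold for $(k,n,\ell)$, for every $n$.
\end{prop}
\begin{proof}
By (A) and Lem.~\ref{lem:comp}, every $\Z_p$ has pure dimension $d$. By Lem.~\ref{lem:M1}(a) it lies in $\M_1$. This proves Conj.~\ref{conj:1}.

The sum $\gamma$ of the $\Sigma_p(C)$, over all $C$ meeting $U_p$, satisfies (i) and (ii). We correct it at the points $q<p$, taken in decreasing order for a total order refining $\le$. At each stage $\gamma$ is an integer combination of classes $\Sigma_{p'}(C)$. By \eqref{eq:res} and (B), the polynomial $\Delta_q\,\cf_q(\gamma)|_0$ is an integer combination of the $P_C|_q$. Subtracting a suitable integer combination of the $\Sigma_q(C)$ makes it vanish, and changes no coefficient at a point $q'\not\le q$. The final class satisfies (i)--(iii).

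The difference of two solutions is a combination of the classes $[\overline{C_q}]$ with $q\le p$, and all its coefficients $\cf_q|_0$ vanish. If some $[\overline{C_q}]$ occurred in it, then the coefficient at a maximal such $q$ would give a relation contradicting (C).
\end{proof}

\section{The Lagrangian range}\label{sec:pos}
We now verify (A)--(C) when $k\le\ell+1$ or $\ell\le2$. For $k=\kappa$, the only other cases of \eqref{eq:star} are $(k,\ell)=(5,3)$ and $(6,3)$. They are treated in Appendices~\ref{app:5} and~\ref{app:6}.

\subsection{The cases $\ell=1$ and $k\le\ell+1$}\label{sec:small}
If $\ell=1$, then $\cT=\{0\}$, with multidegree $\prod_{a<b}(\xi_a-\xi_b)^2$. If $k\le\ell$, then $\cT=\fn[\eta]$, with multidegree $1$, and the generic $\Phi$ lies in $\cO$. In both cases (A)--(C) follow at once from Lem.~\ref{lem:M1}(b) and \eqref{eq:meet}.

Let $k=\ell+1$, so that $c=2$. Put $\dot x_a=Y_{a,a+1}$. The variety $\cT$ is given by $\prod_a(x_a+\eta\dot x_a)=0$. Its components are
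\[
\{x_a=\dot x_a=0\}\qquad\text{and}\qquad\{x_a=x_b=0\},\quad a<b.
\]
Their multidegrees are all the monomials of degree $2$ in the simple roots $\alpha_a=\xi_a-\xi_{a+1}$, which gives (B) and (C). On each component, $\Phi$ ranges over a subspace of codimension at most $2$ in $\fn$. A nilpotent orbit $\cO'$ meets $\fn$ in dimension $\frac12\dim\cO'$ \cite{Spa}, so the orbit of the generic $\Phi$ has dimension at least $2\dim\fn-4=\dim\cO-2$. Now (A) follows from Lem.~\ref{lem:M1}(b).

\subsection{The case $\ell=2$}
A \emph{matching} $\sigma$ is a set of disjoint pairs $a<b$ in $\{1,\ldots,k\}$. It is \emph{maximal} if it has $\lfloor k/2\rfloor$ pairs. Let $E_{ab}$ be the matrix units and $\Phi_\sigma=\sum_{(a,b)\in\sigma}E_{ab}$. By \cite{Mel}, the $\Phi_\sigma$ form a system of representatives of the $B$-orbits in $\{\Phi\in\fn:\Phi^2=0\}$. Let $\cT^\sigma$ be the part of $\cT$ lying over $B\cdot\Phi_\sigma$.

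\begin{prop}\label{prop:two}
For $\ell=2$, the components of $\cT$ are the $\overline{\cT^\tau}$ with $\tau$ maximal, and (A)--(C) hold.
\end{prop}
\begin{proof}
The equation on $Y$ is $\Phi Y+Y\Phi=0$. Let $\hat\cT^\sigma\supset\cT^\sigma$ be the vector bundle over $B\cdot\Phi_\sigma$ formed by its solutions $Y\in\fb$. Choose a diagonal matrix of signs $J$ which anticommutes with $\Phi_\sigma$. The map $Y\mapsto JY$ identifies the fibre at $\Phi_\sigma$ with the centralizer of $\Phi_\sigma$ in $\fb$, so $\dim\hat\cT^\sigma=\dim\fb$. Taking the diagonal of $Y$ maps each fibre onto
\[
\mathfrak h_\sigma=\{h\text{ diagonal}:\ h_a+h_b=0\text{ for }(a,b)\in\sigma\}.
\]
Hence $\dim\cT^\sigma=\dim\fn+|\sigma|$. For maximal $\sigma$ the codimension is $\binom k2-\lfloor k/2\rfloor=c$.

Let $\tau$ be maximal and $h\in\mathfrak h_\tau$ generic. For $s\ne0$ put
\[
K_s=\{(\Phi,Y)\in\fn[\eta]:\ \Phi\text{ anticommutes with }Y+sh\}.
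\]
The matrix $Y+sh$ is conjugate to $sh$ by a unique unipotent element of $B$. So $K_s$ is a vector bundle over the space of $Y$, and its fibre at $Y=0$ is spanned by the $E_{ab}$ with $(a,b)\in\tau$. It lies over $\overline{B\cdot\Phi_\tau}$, has codimension $c$, and has multidegree
\[
\Pi_\tau=\prod_{a<b,\ (a,b)\notin\tau}(\xi_a-\xi_b)
\]
for the diagonal torus of $B$. Its flat limit $K_0$ as $s\to0$ is supported on $\cT$, has pure codimension $c$, and has the same multidegree.

Let $\sigma\subset\tau$. The subbundle of $\hat\cT^\sigma$ where the diagonal lies in $\CC h$ shows that $K_0$ contains $\cT^\sigma$. Every matching is contained in a maximal one, so the components of $\cT$ are as stated. On each of them the generic $\Phi$ lies in $\cO$, and (A) follows.

Over $B\cdot\Phi_\tau$, this subbundle is the whole family $(K_s)$, and $s$ is a nonzero linear form on its fibres. So $\overline{\cT^\tau}$ has multiplicity $1$ in $K_0$, while the other components of $K_0$ lie over smaller orbits. The $\Pi_\tau$ are thus related to the $P_C$ by a unitriangular integer matrix. Permutations of the variables permute the $\Pi_\tau$ up to sign, which proves (B).

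Finally, $\overline{\cT^\tau}$ meets $U_p$ exactly when $\tau$ contains every block of size $2$. For such $\tau$, the polynomial $\Pi_\tau|_p$ is a fixed nonzero polynomial divided by $\prod(z_{i(a)}-z_{i(b)})$, the product being over the other pairs of $\tau$. These fractions are linearly independent, as one sees by taking successive residues along the pairs of a given matching. By \eqref{eq:meet} they lie in the span of equally many $P_C|_p$. This proves (C).
\end{proof}

\section{Counterexamples}\label{sec:neg}
\subsection{The example of $(k,n,\ell)=(6,3,4)$}
Here $c=4$ and $d=8$. On the subspace $x_2=x_4=0$ of $\fn$ we have $\Phi^4=0$. The entries $(\Phi^4)_{15}=x_1x_2x_3x_4$ and $(\Phi^4)_{26}=x_2x_3x_4x_5$ vanish there to second order, so only the entry $(1,6)$ imposes a condition on $Y$. Thus $\cT$ has a component of codimension at most $3$ which meets $U_{(2,2,2)}$, and $\dim\Z_{(2,2,2)}\ge9$.

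\subsection{The general case}
Call $(k,n)$ \emph{infinite} if $L_k$ has infinitely many nonisomorphic $n$-step filtrations with cyclic quotients.

\begin{lem}\label{lem:inf}
\begin{enumerate}[(a)]
\item If $(k,n)$ is infinite, so is $(k+j,n+1)$ for $0\le j\le\ell$.
\item If $2\le r\le\ell-2$, then $(\ell+r,3)$ is infinite.
\item If $\ell=3$, then $(7,5)$ is infinite.
\end{enumerate}
\end{lem}
\begin{proof}
(a) It suffices to embed $L_k$ in $L_{k+j}$ with cyclic quotient. This is clear if $r+j\le\ell$. Otherwise embed $\Lambda/t^r$ in $\Lambda\oplus\Lambda/t^{r+j-\ell}$ by $1\mapsto(t^{\ell-r},1)$.

(b) For $x\in\CC\setminus\{0,1\}$ consider the cokernel over $\CC[[t]]$ of
\[
M_x=\begin{pmatrix}t^{\ell-r}&t&x\\0&t^r&t^{r-1}\\0&0&t^r\end{pmatrix},
\]
filtered by the images of the coordinate flag. The quotients are cyclic. The greatest common divisors of the minors of sizes $1,2,3$ are $1,t^r,t^{\ell+r}$, so the cokernel is $L_{\ell+r}$.

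An isomorphism between two such filtered modules lifts to an identity $gM_x=M_{x'}g'$, with $g,g'$ invertible and upper triangular over $\CC[[t]]$. The diagonal entries give $g_{ii}=g'_{ii}$. The entry $(1,2)$ modulo $t^2$ gives $g_{11}(0)=g_{22}(0)$, and the entry $(2,3)$ modulo $t^r$ gives $g_{22}(0)=g_{33}(0)$. The entry $(1,3)$ modulo $t$ then gives $x=x'$.

(c) Let $L=\Lambda^2\oplus\CC$, $K_2=t^2L$ and $K_5=\Ker t^2$. The complete flags $(K_a)$ containing these two subspaces are all $t$-invariant, and they form a variety of dimension $1+3+1=5$. We have
\[
K_5/K_2=(tL/K_2)\oplus(\Ker t/K_2),
\]
and $t$ induces isomorphisms $L/K_5\cong tL/K_2\cong K_2$. Hence the automorphisms of $L$ act on this variety through $(GL_2\times GL_1)/\CC^\times$, which has dimension $4$. The open subset where $tK_3\not\subset K_1$ and $tK_6\not\subset K_4$ therefore contains infinitely many orbits. On it, the filtration $K_1\subset K_3\subset K_4\subset K_6\subset L$ has cyclic quotients and determines the flag.
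\end{proof}

\begin{proof}[Proof of the second assertion of Thm.~\ref{thm:main}]
Put $k^\vee=n\ell-k$. Each application of Lem.~\ref{lem:inf}(a) adds $(j,\ell-j)$ to $(k,k^\vee)$. For $\ell\ge4$, part (b) therefore yields all cases with $k,k^\vee\ge\ell+2$. For $\ell=3$, part (c) yields all cases with $k\ge7$ and $k^\vee\ge8$. These include all cases with $7\le k\le k^\vee$, since $3$ divides $k+k^\vee$. By Lem.~\ref{lem:open} and duality, $\dim(\Z\cap\M_1^o)>d$ whenever \eqref{eq:star} fails. So Conj.~\ref{conj:1} is false.

Now take $p=(\ell^m,r,0,\ldots,0)$. The map $v\mapsto\sum_{j<\ell}\Qt\Phi^jv\,t^{\ell-1-j}$ embeds $V$ as a submodule of $W\otimes\Lambda$, with $V_i=V\cap(W_i\otimes\Lambda)$. On $\Z_p$ the dimensions of the $V_i$ determine this submodule, and it is isomorphic to $L_k$. By Lem.~\ref{lem:M1}(b), $\Z_p$ lies in one fibre of $T^*\P^o$, so $\dim\Z_p\le d$. Hence the $\Z_q$ do not all have the same dimension.

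By positivity, $\cf_q(\overline{\Z_q})$ has a nonzero homogeneous part of degree $-\dim\Z_q$. The coefficients of a class of dimension $e$ are homogeneous of degree $-e$. So (ii) cannot hold at all fixed points for classes of a single dimension, whether it is $\dim\Z$ or any other. Thus Conj.~\ref{conj:2} is false.
\end{proof}

\subsection{Symplectic resolutions}
The next statement shows that the positive cases of Thm.~\ref{thm:main} could not have been obtained by applying \cite{MO} to a resolution.

\begin{prop}
If $n=1$, $\ell=1$ or $\kappa\le1$, then $\M_1$ is a point or the cotangent bundle of a Grassmannian. In all other cases the symplectic form of $\M_1^o$ does not extend to a regular $2$-form on any resolution of $\M_1$.
\end{prop}
\begin{proof}
The first assertion follows from the definitions and duality. For the second, we find a curve of $T_0$-fixed points of $\M_1$ on which the diagonal of $u_0$ is not constant. By duality we may assume $2\le k\le n\ell/2$. Then $p=(1,\lambda_1-1,\lambda_2,\ldots)$ has at most $n$ nonzero parts. In the triple representing $p$, change two entries of $Q$ to $Q_{11}=-Q_{22}=s$. The point remains $T_0$-fixed, and $(u_0)_{11}=s$. It lies in $\M_1$ by Lem.~\ref{lem:M1}(a), because $(\Phi+xE_{12},\,s(E_{11}-E_{22}))\in T\cO$ for $x\ne0$.

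If the form extended to one resolution, it would extend to all, and in particular to a $T_0$-equivariant one. The diagonal of $u_0$ is the moment map of $T_0$, so its differential would vanish at the fixed points of that resolution. It would then take finitely many values on them. But they map onto $\M_1^{T_0}$ by Borel's fixed point theorem, a contradiction.
\end{proof}

\section{Calculation of the $R$-matrices}\label{sec:R}
In this section $(k,n,\ell)$ is arbitrary and coefficients are rational.

\subsection{Definitions}
For an ordered partition $I=(I_1,I_2,\ldots)$ of the set $\{1,\ldots,k\}$, put
\[
\omega_I=\prod_{i<j}\ \prod_{b\in I_i,\ a\in I_j}\frac{\xi_a-\xi_b+\varphi}{\xi_a-\xi_b}.
\]
For any composition $p$ of $k$ into $n$ parts, define
\begin{align*}
w_p&=\sum_{I:\ |I_i|=p_i}\omega_I\ \prod_i\prod_{a\in I_i}\Bigl(\prod_{j>i}(z_j-\xi_a)\prod_{j<i}(\xi_a-z_j+\varepsilon)\Bigr),\\
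G&=\sum_{I:\ |I_s|=\lambda'_s}\omega_I\ \prod_s\ \prod_{a,b\in I_s,\ a\ne b}(\xi_a-\xi_b+\varphi).
\end{align*}
Both are symmetric polynomials in the $\xi_a$. Up to conventions, $w_p$ is the weight function of \cite{TV,YZJ}. The product $\varphi^kG$ is the multidegree of $\overline\cO\subset\fg$, computed from its resolution by the cotangent bundle of a partial flag variety.

Let $\check R^{(k)}(z)=(\check R^{(k)}_{j'j})_{0\le j',j\le k}$ be the matrix calculated in \cite[Sect.~4.8]{BZJ}. It describes the transposition of the two sites acting on the $\hat T$-equivariant classes of the stable cycles $S_{(k-j,j)}$ of $\M_1(k,2,k)$. Its entries are rational in $z=z_1-z_2$, $\varphi$ and $\varepsilon$, and every factor of their denominators involves $z$. It is the $R$-matrix of two Verma modules. Setting $\varepsilon=-\ell\varphi$ and keeping the admissible indices gives the $R$-matrix of spin $\frac\ell2$.

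\subsection{Stable classes for all parameters}
\begin{thm}\label{thm:R}
For each admissible $p$ there is a class $\mathsf S_p\in H_d^T(\Z_{\le p})$ such that
\begin{equation}\label{eq:S}
\cf_q(\mathsf S_p)=\frac{G(q)}{k!}\,\frac{N_p\,w_p(q)}{N_q\,e_q}
\end{equation}
for all admissible $q$. These classes have the following properties.
\begin{enumerate}[(a)]
\item $\cf_q(\mathsf S_p)|_0\ne0$ if and only if $q=p$. In particular they form a basis of the localized homology of $\M$, which is also that of $\M_1$.
\item If $k\le\ell$, then $\mathsf S_p$ is the class $S_p$ of Conj.~\ref{conj:2}.
\item The transposition $s_i=(i,i+1)$ in the Weyl group of $GL(W)$ acts by
\begin{equation}\label{eq:exch}
s_i\,\mathsf S_p=\sum_{p'}\check R^{(p_i+p_{i+1})}_{p'_{i+1},\,p_{i+1}}(z_i-z_{i+1})\ \mathsf S_{p'},
\end{equation}
where $p'$ runs over the admissible compositions of $k$ which agree with $p$ outside the positions $i$ and $i+1$.
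\end{enumerate}
\end{thm}
\begin{proof}
Consider the pairs formed by a point of $X$ and a $\Phi$-invariant flag $(V'_i)$ such that
\[
\dim V'_i/V'_{i-1}=p_i,\qquad\Qt V'_i\subset W_i,\qquad QW_i\subset V'_i .
\]
They form a smooth variety of dimension $kn+k$, proper over $X$, whose class pushes forward to $w_p$. Take its refined intersection with the zero loci of the $k$ functions $(u_j)_{ii}$, $0\le j<p_i$, and let $\Gamma_p$ be the pushforward to $X$. This class has dimension $kn$ and is represented by $w_p\prod_i\prod_{j<p_i}(\varepsilon+j\varphi)$.

By the Cayley--Hamilton theorem on $V'_i/V'_{i-1}$, all the $u_j$ are strictly upper triangular on the support of $\Gamma_p$. So $\mathcal F=\tr u_\ell$ vanishes there. Since $V_i'\subset V_i$, this support meets $\M$ inside $\Z_{\le p}$. The function $\mathcal F$ also vanishes on the reduced subvariety $X'=\{\Phi\in\overline\cO\}$ of $X$, which has codimension $k+c$ and class $\varphi^kG$.

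The refined product $[X']\cdot\Gamma_p$ has dimension $d$ and lives on the intersection of the two supports. On $X\setminus\M$ the hypersurface $\mathcal F=0$ is smooth, contains both supports, and has $T$-equivariantly trivial normal bundle. By the excess intersection formula \cite[Thm.~6.3]{Fulton}, the product in $X\setminus\M$ equals the product in this hypersurface times the first Chern class of the normal bundle, so it is zero. By excision, $[X']\cdot\Gamma_p$ is pushed forward from a class on $\Z_{\le p}$. Let $\mathsf S_p$ be such a class multiplied by $\prod_ip_i!/k!$. It is represented in $X$ by $GN_pw_p/k!$, and \eqref{eq:S} follows from \eqref{eq:cf}.

(a) On $T$, the ratio $N_p/N_q$ is a nonzero rational number. At $\varphi=\varepsilon=0$ we have
\[
w_p=\pm\sum_I\prod_i\prod_{a\in I_i}\prod_{j\ne i}(\xi_a-z_j),\qquad G=\pm\sum_I\prod_s\prod_{a<b\text{ in }I_s}(\xi_a-\xi_b)^2 .
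\]
So $w_p(q)|_0$ is zero for $q\ne p$ and is $\pm\Delta_p$ for $q=p$. Up to sign, $G(q)|_0$ is a sum of squares of real polynomials. Substitute the $z_i$ for the $\xi_a$ block by block. The partition of $\{1,\ldots,k\}$ into residue classes modulo $\ell$ then gives a nonzero square, because each block has at most $\ell$ elements. Hence $G(q)|_0\ne0$.

(b) For $k\le\ell$ we have $G=k!$, and $\cT$ is irreducible. The value $w_p(p)|_0/e_p|_0$ equals the single term for $q=p$ in the proof of Lem.~\ref{lem:res}. So $\overline{\Z_p}$ has multiplicity $1$ in $\mathsf S_p$, and $\mathsf S_p=S_p$ by (a) and uniqueness. We note for later use that in this case the two supports meet inside $\Z$. Indeed, the filtration $(V_i)$ at a common point has a refinement for which $(\Phi,Q\Qt)\in\fn[\eta]=\cT$. The construction is then $\hat T$-equivariant, so the $\hat T$-class of the cycle $S_p$ is $N_pw_p$.

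(c) Keep $\varepsilon$ free, and first let $n=2$. The $k+1$ polynomials $N_pw_p$ are symmetric and have degree at most $1$ in each $\xi_a$. By (a) for $\ell=k$ they are linearly independent, so they form a basis of the space of such polynomials over $\QQ(z_1,z_2,\varphi,\varepsilon)$. Exchanging $z_1$ and $z_2$ gives another basis of the same space. By the last sentence of (b), restriction to the fixed points identifies the transition matrix with $\check R^{(k)}$.

For general $n$, group the terms of $w_p$ according to $I_i\cup I_{i+1}$ and the other sets $I_j$. Each group is the two-site weight function in the variables indexed by $I_i\cup I_{i+1}$, times a factor which is symmetric in $z_i,z_{i+1}$ and depends on $p_i,p_{i+1}$ only through their sum. So the polynomials $N_pw_p$ satisfy \eqref{eq:exch}, with $p'$ not required to be admissible. On $T$ we have $N_{p'}=0$ as soon as a part of $p'$ exceeds $\ell$, so only admissible terms remain. The Weyl group permutes the $z_j$ and fixes $G$. Multiplying by $G/k!$ gives \eqref{eq:exch}.
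\end{proof}

By (a) and (c), the braid relation $s_1s_2s_1=s_2s_1s_2$ on the homology of the varieties with $n=3$ is the Yang--Baxter equation for the spin-$\frac\ell2$ $R$-matrix.

\begin{rmk}
Formula \eqref{eq:S} determines $\mathsf S_p$ up to torsion. Under \eqref{eq:star} it is a uniquely determined Lagrangian cycle in $\M_1$. When \eqref{eq:star} fails we construct it on $\Z\subset\M$, and we do not know whether it comes from $\M_1$ before localization.
\end{rmk}

\begin{rmk}
Even under \eqref{eq:star}, the normalization of $\mathsf S_p$ can differ from (ii) by more than a scalar. Let $k=n=\ell+1$ and $p=(1,\ldots,1)$. Then $G|_0$ is proportional to
\[
\sum_{a<b}(\xi_a-\xi_b)^2=\sum_aa(k-a)\,\alpha_a^2+\sum_{a<b}2a(k-b)\,\alpha_a\alpha_b .
\]
By Sect.~\ref{sec:small}, these coefficients are proportional to the multiplicities in $\mathsf S_p$ of the components of $\Z_p$. They are all equal only for $\ell\le2$.
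\end{rmk}

\appendix
\section{The case $k=5$, $\ell=3$}\label{app:5}
We begin with three facts used in both appendices. By a \emph{graph} we mean a loopless multigraph on an ordered set of vertices. Its \emph{monomial} is the product of the factors $(ab)=\xi_a-\xi_b$ over its edges $a<b$. It is \emph{noncrossing} if it has no two edges $(a,b)$ and $(a',b')$ with $a<a'<b<b'$.

\begin{lem*}[Kempe; see {\cite[Sect.~2]{HMSV}}]
Fix the valences of the vertices. The monomials of the noncrossing graphs form a basis of the $\ZZ$-span of the monomials of all graphs.
\end{lem*}

\begin{lem}\label{lem:sl2}
Let $P\ne0$ be a homogeneous polynomial of degree $e$ in the differences $\xi_a-\xi_b$, of degree at most $d_a$ in $\xi_a$. Then $\sum_ad_a\ge2e$.
\end{lem}
\begin{proof}
$P$ is a vector of weight $\sum_ad_a-2e$ in the $\mathfrak{sl}_2$-module $\bigotimes_a\Sym^{d_a}\CC^2$, and it is killed by the raising operator $\sum_a\partial/\partial\xi_a$.
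\end{proof}

Let $\ell=3$ and $k\in\{5,6\}$. Write $A=\left(\begin{smallmatrix}A'&v\\0&0\end{smallmatrix}\right)$ with $A'$ of size $k-1$. Then $A^3=0$ if and only if $A'^3=0$ and $A'^2v=0$. Let $\rho(A')$ be the rank over $\CC$ of $A'^2$ acting on $\CC^{k-1}[\eta]$. It equals $2$ on $T\cO_{k-1}$, and so is at most $2$ on the closure.

\begin{lem}\label{lem:ext}
If $A\in\cT_k$, $A'\in\overline{T\cO_{k-1}}$ and $\rho(A')=2$, then $A\in\overline{T\cO_k}$.
\end{lem}
\begin{proof}
The pairs $(A',v)$ with $A'\in\overline{T\cO_{k-1}}$, $\rho(A')=2$ and $A'^2v=0$ form a vector bundle over an irreducible base. At its generic point $\Phi$ has Jordan type $(3,k-3)$, and Lem.~\ref{lem:M1}(b) applies.
\end{proof}

\begin{prop}\label{prop:five}
Conditions (A)--(C) hold for $k=5$, $\ell=3$.
\end{prop}
\begin{proof}
Here $c=4$. Put $y_a=\Phi_{a,a+2}$ and $g=y_1x_3+x_1y_2$. A dot denotes the derivative in the direction $Y$. The nonzero entries of $\Phi^3$ are
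\[
f_1=x_1x_2x_3,\qquad f_2=x_2x_3x_4,\qquad f_3=gx_4+x_1x_2y_3,
\]
and $\cT_5$ is given by $f_i=\dot f_i=0$. Up to sign, the $f_i$ are the maximal minors of
\[
\begin{pmatrix}x_4&-x_1&0\\y_2x_4+x_2y_3&y_1x_3&x_2x_3\end{pmatrix}.
\]
The Zariski tangent vectors to the variety of $2\times3$ matrices of rank at most $1$ form an irreducible set of codimension $4$ in $\CC^{12}$. Indeed, the only singular point is $0$, and a matrix $a_1\otimes b_1+a_2\otimes b_2$ of rank $2$ is tangent at $s\,a_1\otimes b_2$ for all $s\ne0$. As $\cT_5$ is the preimage of this set under a polynomial map, its components have codimension at most $4$.

Stratify $\cT_5$ by the set $\{a:x_a=0\}$. Up to the reflection in the antidiagonal, the table lists all nonempty strata, with their remaining equations. The last column gives the multidegrees of the closures of their components, which are reduced complete intersections.
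\[
\begin{array}{l|l|l}
\{a:x_a=0\}&\text{other equations}&\text{multidegrees}\\\hline
\{2\}&\dot x_2=g=\dot g=0&(23)^2(14)^2\\
\{1,2\}&\dot x_2=g=\dot g=0&\text{(codimension $5$)}\\
\{2,4\}&\dot x_2=g\,\dot x_4=0&(23)^2(45)(14),\quad(23)^2(45)^2\\
\{1,2,3\}&\dot g=0&(12)(23)(34)(14)\\
\{1,2,4\}&y_1\dot x_4=0&(12)(23)(45)(13),\quad(12)(23)(45)^2\\\hline
\{1,4\}&\dot x_1=\dot x_4=0&(12)^2(45)^2\\
\{2,3\}&y_2=\dot f_3=0&(23)(34)(24)(15)\\
\{1,2,3,4\}&\text{none}&(12)(23)(34)(45)
\end{array}
\]
The last three strata are their own mirror images. So $\cT_5$ has $15$ components, all of codimension $4$.

We have $(\Phi^2)_{15}=x_1\Phi_{25}+y_1y_3+\Phi_{14}x_4$. This is generically nonzero on every component except $\{x_1=x_3=x_4=y_3=0\}$ and its mirror image. Where it is nonzero, $\Phi$ has type $(3,2)$ or $(3,1,1)$, and Lem.~\ref{lem:M1}(b) applies. On the exceptional component, $A'^2=\eta M$ with $M_{13}=\dot x_1x_2$, $M_{24}=x_2\dot x_3$ and $M_{23}=0$, so generically $\rho(A')=2$. By Sect.~\ref{sec:small}, Lem.~\ref{lem:ext} applies. The reflection preserves $\overline{T\cO}$, so (A) holds.

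There are $15$ noncrossing graphs on $\{1,\ldots,6\}$ with all valences $2$. Comparing with the table, the $P_C$ are the coefficients of $\xi_6^2$ in their monomials. Kempe's lemma now gives (B).

For (C), cut $\{1,\ldots,6\}$ into consecutive blocks and identify the variables in each block. The monomial of one of the $15$ graphs becomes zero if an edge lies inside a block. Otherwise it becomes the monomial of the contracted graph. That graph is noncrossing and determines the original one, since both correspond to the same noncrossing matching of the $12$ half-edges. By Kempe's lemma, the nonzero specializations are linearly independent. If $\{6\}$ is a block, taking the coefficient of $\xi_6^2$ is injective on their span, by Lem.~\ref{lem:sl2}. With \eqref{eq:meet}, this proves (C).
\end{proof}

\section{The case $k=6$, $\ell=3$}\label{app:6}
\begin{prop}
Conditions (A)--(C) hold for $k=6$, $\ell=3$.
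\end{prop}
\begin{proof}
Here $c=6$. Let $D$ be a component of $\cT_6$, and let $e$ be its codimension.

We first show that $e\le6$. If $\rho(A')=2$ at some point of $D$, then $\cT_6$ is locally a subbundle of corank $2$ in $\cT_5\times\CC^5[\eta]$, and $e=6$. By reflection, the same holds if the lower right $5\times5$ block has $\rho=2$. So suppose that both blocks have $\rho\le1$ on $D$. Since $\rho(A')\ge2\rank\Phi'^2$, where $\Phi'$ is $A'$ modulo $\eta$, we get $\Phi^2\in\CC E_{16}$. The equation on $Y$ then reduces to $\Phi Y\Phi=0$. It does not involve the first row or the last column of $Y$, so these can be changed freely without leaving $D$.

Let $A_0=\Phi_0+\eta Y_0$ be the central $4\times4$ block. Then $A_0^2=\eta M_0$, with $M_0=\Phi_0Y_0+Y_0\Phi_0$. Suppose that $M_0\ne0$, and write $A'^2=\eta M$. Changing the first row of $Y$ adds an arbitrary vector of the row space of $\Phi_0$ to the first row of $M$, while the other rows of $M$ are those of $M_0$. Since $\rank M\le1$, the matrices $\Phi_0$ and $M_0$ have the same one-dimensional row space. By reflection they have the same column space, so $M_0$ is a nonzero multiple of $\Phi_0$. This is impossible, because the operator $\Psi\mapsto\Psi Y_0+Y_0\Psi$ is nilpotent. Therefore
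\[
D\subset\{A_0^2=0,\ (A^3)_{16}=0\}\subset\cT_6 .
\]
The condition $A_0^2=0$ has pure codimension $4$ by Prop.~\ref{prop:two}, and $(A^3)_{16}=0$ is two equations. So $e\le6$ in this case too.

Next fix $j$, and restrict the class of $D$ to the subspace of matrices whose $j$th row and column vanish. The refined restriction is supported on a copy of $\cT_5$. Equivariant Chow groups are generated by classes of invariant subvarieties \cite[Thm.~2.1]{Brion}, so $P_D$ is a $\ZZ[\xi]$-combination of multidegrees of subvarieties of $\cT_5$. These have degree at least $4$ and do not involve $\xi_j$. Hence $P_D$ has degree at most $e-4$ in each variable. Lem.~\ref{lem:sl2} gives $6(e-4)\ge2e$. It follows that $e=6$, and that $P_D$ has degree exactly $2$ in each variable.

Let $C\subset\cT_5$ be the closure of the image of $D$ under $A\mapsto A'$, and let $\rho$ be the generic value of $\rho(A')$ on $C$. Generically $D$ is the kernel bundle of $A'^2$ over $C$, so
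\[
P_D=(-\xi_6)^\rho P_C+(\text{terms of lower degree in }\xi_6).
\]
Thus $\rho=2$, and $C$ is a component of $\cT_5$. By Lem.~\ref{lem:ext}, $D\subset\overline{T\cO_6}$, which proves (A). Conversely, the kernel bundle over any component of $\cT_5$ has codimension at most $6$, so its closure is a component of $\cT_6$. Hence $D\mapsto C$ is a bijection.

Compare $P_D$ with the monomial of the noncrossing graph attached to $C$ in the proof of Prop.~\ref{prop:five}. Their difference has degree at most $1$ in $\xi_6$ and at most $2$ in the other variables, so it vanishes by Lem.~\ref{lem:sl2}. The $P_D$ are therefore the $15$ noncrossing monomials. Condition (B) follows from Kempe's lemma, and (C) from the last paragraph of the proof of Prop.~\ref{prop:five}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Botta} T.~M.~Botta, \emph{Framed cohomological Hall algebras and cohomological stable envelopes}, arXiv:2207.06280.
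\bibitem{Brion} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.
\bibitem{BZJ} D.~Bykov and P.~Zinn-Justin, \emph{Higher spin $\mathfrak{sl}_2$ $R$-matrix from equivariant (co)homology}, Lett. Math. Phys. \textbf{110} (2020), 2435--2470, arXiv:1904.11107.
\bibitem{COZZ1} Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.
\bibitem{COZZ2} Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou, \emph{Shifted quantum groups via critical stable envelopes}, arXiv:2601.01518.
\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.
\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{HMSV} B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The equations for the moduli space of $n$ points on the line}, Duke Math. J. \textbf{146} (2009), 175--226.
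\bibitem{KL} Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.
\bibitem{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{The Brauer loop scheme and orbital varieties}, arXiv:1001.3335.
\bibitem{KP} H.~Kraft and C.~Procesi, \emph{Minimal singularities in $GL_n$}, Invent. Math. \textbf{62} (1981), 503--515.
\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019), arXiv:1211.1287.
\bibitem{Mel} A.~Melnikov, \emph{$B$-orbits in solutions to the equation $X^2=0$ in triangular matrices}, J. Algebra \textbf{223} (2000), 101--108.
\bibitem{NS} N.~Nekrasov and S.~Shatashvili, \emph{Supersymmetric vacua and Bethe ansatz}, Nuclear Phys. B Proc. Suppl. \textbf{192--193} (2009), 91--112.
\bibitem{OPV} U.~Onn, A.~Prasad and L.~Vaserstein, \emph{A note on Bruhat decomposition of $GL(n)$ over local principal ideal rings}, arXiv:math/0506094.
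\bibitem{Spa} N.~Spaltenstein, \emph{On the fixed point set of a unipotent element on the variety of Borel subgroups}, Topology \textbf{16} (1977), 203--204.
\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Geometry of $q$-hypergeometric functions as a bridge between Yangians and quantum affine algebras}, Invent. Math. \textbf{128} (1997), 501--588.
\bibitem{Weyman} J.~Weyman, \emph{Two results on equations of nilpotent orbits}, J. Algebraic Geom. \textbf{11} (2002), 791--800, arXiv:math/0006232.
\bibitem{YZJ} Y.~Yang and P.~Zinn-Justin, \emph{Higher spin representations of the Yangian of $\mathfrak{sl}_2$ and $R$-matrices}, arXiv:2403.17433.
\end{thebibliography}

\end{document}
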